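# Convergence and endogeny for min-max games with integer rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players move a token down the $d$-ary tree, and each move earns its author a random reward, paid by the opponent. Does the value of the game settle as the horizon grows? We prove that it converges in law along even horizons, for every $d\ge2$ and every integer-valued reward law with finite mean. The convergence is almost sure exactly when a matrix built from the limit laws has norm at most $1$. This condition can fail: for every large $d$ there is a symmetric geometric reward law for which the value converges in law but not in probability. An arbitrarily small generic noise on the leaves restores almost sure convergence.

*MSC2020:* Primary 60E05, 60F15. Secondary 91A05, 37L60.

## 1. Introduction

Random min-max trees are a classical model for game-tree search, and a basic example of the *recursive distributional equations* surveyed by Aldous and Bandyopadhyay [2]. We consider their *incremental* version, in which the payoff accumulates along the play.

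Let $\mathcal T$ be the $d$-ary tree, $d\ge 2$, with root $o$, and let $|v|$ denote the depth of $v$. Two players take turns moving a token from a vertex to one of its children. Whoever moves it to $u$ receives a *reward* $\xi_u$ from the opponent. If play is stopped at $v$, the player who would have moved next receives a *leaf value* $\eta_v$. With $n$ moves left, the value of the position $v$ for the player about to move is therefore given by
$$X_v^0=\eta_v,\qquad X_v^{n+1}=\max_{u\text{ child of }v}\,(\xi_u-X_u^n).\tag{1}$$
Throughout, the rewards are i.i.d. with a law $m$ that is not a Dirac mass, and the leaf values are i.i.d. and independent of the rewards. Both are integer-valued with finite mean. The main case is $\eta\equiv0$. We write $X^n=X^n_o$ and $F_n(x)=\mathbf P(X^n\le x)$ for $x\in\mathbb Z$.

If $m$ is symmetric, the weights $(-1)^{|u|+1}\xi_u$ are again i.i.d. Then $X^{2n}$ is the value of the $n$-round game in which one player maximizes, and the other minimizes, a sum of i.i.d. edge weights.

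Two questions arise. Does $X^{2n}$ converge in law? And does it converge almost surely, so that a deep enough search finds a true value of the infinite game? The second question is tied to *endogeny* [2], the property that the limiting process of values is a function of the rewards.

Without rewards, the recursion for $F_n(x)$ is a map of one real variable, and its limits are well understood [4, 12, 14]. Rewards couple different values of $x$, and much less is known. Nau [13] used incremental games in his study of when deeper search improves play, and Devroye and Kamoun [7] proved a law of large numbers for the value.

The closest work is that of Angel, Ray and Spinka [3], on rewards uniform on $\{-1,1\}$. They prove tightness for all $d$, convergence in law for $d\ge3$ (with computer assistance), and almost sure convergence for $d\ge15$. They leave convergence for $d=2$ open. Their proof of convergence in law is a contraction argument near the limit, and for $d=2$ they find a continuum of fixed points, which rules out a contraction.

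Our aim is to answer both questions for every reward law. The first answer is always positive:

**Theorem 1 (Convergence in law).** *There are distribution functions $\bar F,\bar G$ on $\mathbb Z$ and $\theta\in(0,\frac12]$ such that*
$$\|F_{2n}-\bar F\|_2+\|F_{2n+1}-\bar G\|_2=O(n^{-\theta}).$$

*Remark 1.* As special cases, this gives the convergence for $d=2$ asked for in [3], and the convergence observed numerically there for random leaf values.

The second answer depends on the *index* $\rho$, the operator norm on $\ell^2(\mathbb Z)$ of the matrix
$$S(x,y)=d\,\bar F(x)^{\frac{d-1}{2d}}\;m(x+y+1)\;\bar G(y)^{\frac{d-1}{2d}}.\tag{2}$$

**Theorem 2 (Dichotomy).**

1. *If $\rho\le1$, then almost surely the value $X^{2n}$ and the set of optimal first moves at horizon $2n$ are eventually constant. The limiting tree process is endogenous.*
2. *If $\rho>1$, then $\liminf_n\mathbf P(X^{2n}\ne X^{2n+2})>0$, and the limiting tree process is not endogenous. For large $n$, with probability bounded away from zero, the same first move is the only best one at horizon $2n$ and the only worst one at horizon $2n+2$.*

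Criteria of this kind for the endogeny of a given fixed point are known for finite state spaces, by work of Warren [16], Johnson, Podder and Skerman [10], and Martin and Stasiński [12]. We borrow their linearization and their use of pivotal vertices. The equivalence of endogeny and almost sure convergence is asserted in the introduction of [3]. Our proof of it includes the critical case $\rho=1$ and uses the rate in Theorem 1.

One might expect the second alternative never to occur with symmetric rewards and zero leaf values. It does occur:

**Theorem 3.** *Let $\eta\equiv0$. For every sufficiently large $d$ there is $q\in(0,1)$ such that the law $m(k)=\frac{1-q}{1+q}\,q^{|k|}$, $k\in\mathbb Z$, has $\rho>1$.*

The limit in Theorem 1 can thus be unstable, so no contraction argument could prove that theorem in general. The instability is, however, easy to remove. From now on, $\sigma>0$ is a fixed difference of two points in the support of $m$.

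**Theorem 4.** *Let the leaf values equal $\sigma$ with probability $p$ and $0$ otherwise. Then $X^{2n}$ converges almost surely for all but countably many $p\in[0,1]$.*

Section 2 sets up the recursion. In Section 3 we introduce an energy and reduce Theorem 1 to a gradient inequality, which is proved in Section 4. Theorems 2 and 4 are proved in Section 5, and Theorem 3 in Section 6.

## 2. Definitions and first properties

**The distributional recursion –** For bounded $f:\mathbb Z\to\mathbb R$, set
$$Hf(x)=\sum_y m(x+y+1)f(y).$$
If $X$ has distribution function $F$ and is independent of $\xi\sim m$, then $HF(x)=\mathbf P(\xi-X>x)$. Hence
$$F_{n+1}=\Phi F_n,\qquad \Phi F:=(1-HF)^d.$$
The matrix of $H$ is stochastic, and it is symmetric whatever $m$ is. In particular $H$ has norm at most $1$ on every $\ell^p$.

**Two-cycles –** A *two-cycle* is a pair $(\bar F,\bar G)$ of distribution functions, possibly equal, with $\Phi\bar F=\bar G$ and $\Phi\bar G=\bar F$. We write $\bar F_n$ for $\bar F$ if $n$ is even and for $\bar G$ if $n$ is odd.

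**Lemma 1.** *The functions of a two-cycle take values in $(0,1)$, and the corresponding laws have finite mean. If the sequence $(X^n)$ is tight, then $\sup_n\mathbf E|X^n|<\infty$.*

*Proof.* Let $Y\sim\bar F$ and $Y'\sim\bar G$. Their essential bounds satisfy
$$\inf Y=\inf\xi-\sup Y',\qquad \sup Y'=\sup\xi-\inf Y.$$
If $\inf Y$ or $\sup Y'$ were finite, all four bounds would be finite and $\inf\xi=\sup\xi$, which is excluded. The same holds with $Y$ and $Y'$ exchanged, so $0<\bar F,\bar G<1$.

Now let $(Y_n)$ be any tight sequence whose distribution functions form an orbit of $\Phi$, and let $\xi,\xi'$ be independent rewards, independent of it. By tightness there is $t_0$ such that, for $t>t_0$ and all $n$,
$$\mathbf P(Y_{n+2}\le-t)=\mathbf P(Y_{n+1}-\xi\ge t)^d\le\tfrac1{2d}\mathbf P(Y_{n+1}-\xi\ge t)\le\tfrac12\mathbf P(\xi'-\xi-Y_n\ge t).$$
Summing over $1\le t\le R$ gives
$$\mathbf E\min(Y_{n+2}^-,R)\le t_0+\mathbf E|\xi|+\tfrac12\mathbf E\min(Y_n^-,R).$$
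This bounds $\mathbf EY_n^-$ uniformly in $n$, both when the orbit has period two and when $Y_0,Y_1$ are integrable. Finally, $\mathbf EY_{n+1}^+\le d(\mathbf E|\xi|+\mathbf EY_n^-)$. ∎

**Pairs –** We regard a pair $Z=(F,G)$ as one function on $\Omega=\mathbb Z\times\{0,1\}$, and set $K(F,G)=(HG,HF)$. The operator $K$ is again symmetric and stochastic. A two-cycle $\bar Z=(\bar F,\bar G)$ satisfies $\bar Z=(1-K\bar Z)^d$. Put
$$D=d\,\bar Z^{(d-1)/d},\qquad D_n=d\,\bar F_n^{(d-1)/d},$$
and identify these functions with multiplication operators. The index is then the norm of $\sqrt D\,K\sqrt D$ on $\ell^2(\Omega)$.

**The tree process –** Given a two-cycle, Kolmogorov's extension theorem provides variables $(Y_v)_{v\in\mathcal T}$, defined jointly with the rewards, such that:

- $Y_v=\max_u(\xi_u-Y_u)$ for every $v$, the maximum being over the children of $v$;
- for every $n$, the variables $(Y_v)_{|v|=n}$ are i.i.d. with distribution function $\bar F_n$, and are independent of $(\xi_v)_{|v|\le n}$.

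It follows that the processes in the subtrees rooted at depth $n$ are i.i.d. and independent of $(\xi_v)_{|v|\le n}$. We take the leaf values independent of all these variables. The process is *endogenous* if $Y_o$ is almost surely a function of the rewards.

## 3. The energy method

**Origin of the method –** Parallel updates of a finite network with a symmetric matrix decrease an energy that depends on two consecutive states. This goes back to Goles and Olivos [9], and to Marcus and Westervelt [11] for continuous states. We adapt their energy to the infinite matrix $H$. To pass from decreasing energy to convergence we use Łojasiewicz's argument, in the discrete-time form of [1, 5]. The main work is to obtain his inequality here, where the dimension is infinite and the energy is not analytic.

**The energy –** For $a,b\in[0,1]$, let
$$U(a)=\tfrac d{d+1}a^{1+1/d}-a,\qquad w(a,b)=ab+U(a)+U(b)+\tfrac1{d+1}.$$
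Then $U'(a)=a^{1/d}-1$ and $U''\ge1/d$. The function $w$ is Lipschitz and vanishes at $(0,1)$ and $(1,0)$.

**Lemma 2.** *The function $W(a)=\min_bw(a,b)$ vanishes at $0$ and $1$ and is positive in between.*

*Proof.* The minimum is attained at $b=(1-a)^d$. So $W(0)=W(1)=0$ and
$$W'(a)=(1-a)^d+a^{1/d}-1.$$
The equation $W''(a)=0$ reads $a^{1/d}(1-a)=d^{-2/(d-1)}$. Its left side is strictly concave, so it has at most two solutions. Since $W'(0)=W'(1)=0$, Rolle's theorem shows that $W'$ has at most one zero in $(0,1)$, and then that $W$ has none. As $W'>0$ just to the right of $0$, the lemma follows. ∎

Let $\mathcal A$ be the set of $Z:\Omega\to[0,1]$ with $Z-\mathbf 1_{\{x\ge0\}}\in\ell^1(\Omega)$. It contains all pairs of distribution functions with finite mean. For $Z=(F,G)\in\mathcal A$, define
$$\mathcal E(Z)=\sum_{x,y}m(x+y+1)\,w(F(x),G(y)).$$
For $Z=\mathbf 1_{\{x\ge0\}}$ this sum equals $w(1,1)\mathbf E\xi^++w(0,0)\mathbf E\xi^-$. Since $w$ is Lipschitz, it is finite on all of $\mathcal A$. By Lemma 2,
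$$\mathcal E(F,G)\ge\sum_xW(F(x))\ge0.\tag3$$
The shifts $\tau_k(F,G)=(F(\cdot+k),G(\cdot-k))$ preserve $\mathcal E$ and commute with $K$.

Set $\nabla\mathcal E(Z)=KZ+Z^{1/d}-1$. It vanishes at exactly those points of $\Omega$ where $Z=(1-KZ)^d$. For $Z,Z+h\in\mathcal A$, expanding the definition gives
$$\mathcal E(Z+h)-\mathcal E(Z)=\langle\nabla\mathcal E(Z),h\rangle+\tfrac12\langle h,Kh\rangle+\sum_\Omega\big[U(Z+h)-U(Z)-U'(Z)h\big].\tag4$$

Let $Z_n$ be the pair equal to $F_n$ on the copy $n\bmod2$ of $\mathbb Z$, and to $F_{n+1}$ on the other copy. Put
$$\Delta_n=\|Z_n-Z_{n-1}\|_2=\|F_{n+1}-F_{n-1}\|_2.$$
The gradient $\nabla\mathcal E(Z_n)$ vanishes on the copy carrying $F_{n+1}$, and equals $H(F_{n+1}-F_{n-1})$ on the other one. The increment $h=Z_{n-1}-Z_n$ lives on the first of these copies, so $\langle\nabla\mathcal E(Z_n),h\rangle=\langle h,Kh\rangle=0$. Using (4) and $U''\ge1/d$, we get
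$$\mathcal E(Z_{n-1})-\mathcal E(Z_n)\ge\frac{\Delta_n^2}{2d},\qquad\|\nabla\mathcal E(Z_n)\|_2\le\Delta_n.\tag5$$

Theorem 1 will follow from these estimates and the following:

**Proposition 1.** *For every two-cycle $\bar Z$ there are $\delta,C>0$ and $\theta\in(0,\frac12]$ such that*
$$|\mathcal E(Z)-\mathcal E(\bar Z)|^{1-\theta}\le C\,\|\nabla\mathcal E(Z)\|_2$$
*whenever $Z\in\mathcal A$, $\|Z-\bar Z\|_\infty<\delta$ and $\|\nabla\mathcal E(Z)\|_2\le1$.*

**Proposition 1 implies Theorem 1 –** By (3) and (5), the energies $\mathcal E(Z_n)$ decrease and $\Delta_n\to0$. By (3) and Lemma 2, for each $\varepsilon>0$ the number of $x$ with $\varepsilon\le F_{2n}(x)\le1-\varepsilon$ is bounded in $n$. So the variables $X^{2n}$, centred at their medians, are tight.

Pointwise convergence of distribution functions on $\mathbb Z$ to a distribution function is uniform, and $\Phi$ is continuous for the uniform norm. There are therefore even times $n_j\to\infty$ and integers $k_j$ such that $\tau_{k_j}Z_{n_j}$ converges uniformly to a pair $\bar Z$ of distribution functions. By (5), $\nabla\mathcal E(\bar Z)=0$, so $\bar Z$ is a two-cycle. Proposition 1, applied along this subsequence, shows that
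$$\epsilon_n:=\mathcal E(Z_n)-\mathcal E(\bar Z)\searrow0.$$

Consider a time $n$ at which $\Delta_n\le1$ and some shift of $Z_n$ is $\delta$-close to $\bar Z$. Then $\epsilon_n^{1-\theta}\le C\Delta_n$. If $\epsilon_n>0$, concavity and (5) give
$$\epsilon_n^\theta-\epsilon_{n+1}^\theta\ge\theta\,\frac{\epsilon_n-\epsilon_{n+1}}{\epsilon_n^{1-\theta}}\ge\frac{\Delta_{n+1}^2}{C_1\Delta_n},\qquad C_1=\frac{2dC}\theta.$$
By the inequality of arithmetic and geometric means,
$$2\Delta_{n+1}\le\Delta_n+C_1(\epsilon_n^\theta-\epsilon_{n+1}^\theta).$$
This also holds if $\epsilon_n=0$, since then $\Delta_{n+1}=0$. If it holds for $k\le n\le l$, summation yields
$$\sum_{n=k+1}^{l+1}\Delta_n\le\Delta_k+C_1\epsilon_k^\theta.\tag6$$

Choose $N=n_j$ so large that $\Delta_n\le1$ for $n\ge N$ and
$$\|\tau_{k_j}Z_N-\bar Z\|_\infty+\Delta_N+C_1\epsilon_N^\theta<\delta.$$
By (6) and induction, $\tau_{k_j}Z_n$ is $\delta$-close to $\bar Z$ for all $n\ge N$. Hence $\sum\Delta_n<\infty$, and $Z_n$ converges uniformly to a two-cycle $Z_\infty$, with
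$$\|Z_k-Z_\infty\|_2\le\Delta_k+C_1\epsilon_k^\theta\qquad(k\ge N).$$

It remains to find the rate. For large $n$,
$$\epsilon_{n+1}^2\le\epsilon_{n+1}^{2-2\theta}\le C^2\Delta_{n+1}^2\le2dC^2(\epsilon_n-\epsilon_{n+1}).$$
So either $\epsilon_n$ is eventually zero, or the increments of $1/\epsilon_n$ are eventually bounded below by a positive constant. Thus $\epsilon_n=O(1/n)$, and $\Delta_n=O(n^{-1/2})$ by (5). This proves Theorem 1, with $(\bar F,\bar G)=Z_\infty$. ∎

## 4. Proposition 1: eliminating the tails

**Core and tails –** We reduce the inequality to finite dimension, as in Simon's method [15]. We shall use the classical theorem of Łojasiewicz (see [6]): *if $f$ is real analytic near a critical point $\bar z\in\mathbb R^k$, then there are $C$ and $\theta\in(0,\frac12]$ such that $|f(z)-f(\bar z)|^{1-\theta}\le C|\nabla f(z)|$ near $\bar z$.*

Fix $\alpha\in(0,\frac1{4d}]$ so small that $3d^2\sqrt\alpha<1$ and $U''\ge4d+2$ on $(0,2\alpha]$. Split $\Omega$ into the finite *core* $I=\{|x|\le R\}$ and the *tails* $B_-=\{x<-R\}$ and $B_+=\{x>R\}$, and write $B=B_-\cup B_+$.

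Take $R$ so large that $\bar Z\le\alpha$ on $B_-$ and $\mathbf P(\xi>2R)\le\alpha$. Then $D\le d\sqrt\alpha$ on $B_-$. The block of $K$ on $B_+\times B_+$ has row and column sums at most $\alpha$, hence norm at most $\alpha$ on $\ell^1$ and on $\ell^2$. By Lemma 1, $\bar Z\in\mathcal A$ and $\bar z:=\bar Z|_I$ lies in the open cube $(0,1)^I$.

**Solving the equation in the tails –** Once the core values are prescribed, the remaining equations can be solved analytically.

**Lemma 3.** *For $z$ near $\bar z$ there is $\hat Z(z)\in\mathcal A$ with $\hat Z(z)=z$ on $I$ and $\nabla\mathcal E(\hat Z(z))=0$ on $B$. The map $z\mapsto\hat Z(z)-\bar Z\in\ell^1(\Omega)$ is real analytic and vanishes at $\bar z$.*

*Proof.* For $g\in\ell^1(B)$, let $Z_{z,g}$ equal $z$ on $I$ and $\bar Z+g$ on $B$. Define
$$\Gamma(z,g)=\big[(1-KZ_{z,g})^d-\bar Z\big]\big|_B.$$
This is a continuous polynomial map $\mathbb R^I\times\ell^1(B)\to\ell^1(B)$, and $\Gamma(\bar z,0)=0$. Its derivative in $g$ at that point is $-DK_B$, where $K_B$ is the block of $K$ on $B\times B$. Splitting both factors $D$ according to $B_\pm$, we get
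$$\|(DK_B)^2\|\le\|DK_BD\|\le2d^2\sqrt\alpha+d^2\alpha<1.$$

So, in an equivalent norm and for $z$ near $\bar z$, the map $\Gamma(z,\cdot)$ is a contraction of a small ball around $0$. Its fixed point $g(z)$ is analytic by the analytic implicit function theorem. It is the limit of the iterates of $0$, and $\Gamma(z,\cdot)$ preserves the condition $0\le Z_{z,g}\le1$. We may therefore take $\hat Z(z)=Z_{z,g(z)}$. ∎

Let $f(z)=\mathcal E(\hat Z(z))$. Since $|U'(a)-U'(b)|\le|a-b|^{1/d}$, the last two terms of (4) are $o(\|h\|_1)$. As the gradient vanishes on $B$, the function $f$ is differentiable, with
$$\nabla f(z)=\nabla\mathcal E(\hat Z(z))|_I=(K\hat Z(z))|_I+z^{1/d}-1.$$
The right side is analytic and vanishes at $\bar z$. Hence $f$ is analytic and Łojasiewicz's theorem applies to it.

**Convexity in the tails –** The energy is uniformly convex in the tail variables.

**Lemma 4.** *If $Z,Z'\in\mathcal A$ agree on $I$ and are at most $2\alpha$ on $B_-$, then*
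$$\langle\nabla\mathcal E(Z)-\nabla\mathcal E(Z'),Z-Z'\rangle\ge\tfrac1{2d}\|Z-Z'\|_2^2.$$

*Proof.* Write $h=Z-Z'=h_-+h_+$, with $h_\pm$ supported on $B_\pm$. Then
$$\langle U'(Z)-U'(Z'),h\rangle\ge(4d+2)\|h_-\|_2^2+\tfrac1d\|h_+\|_2^2,$$
while
$$|\langle Kh,h\rangle|\le\|h_-\|_2^2+2\|h_-\|_2\|h_+\|_2+\alpha\|h_+\|_2^2\le(4d+1)\|h_-\|_2^2+\tfrac1{2d}\|h_+\|_2^2.$$
Subtracting gives the claim. ∎

**End of the proof –** Let $Z$ be as in Proposition 1, and set
$$\gamma=\|\nabla\mathcal E(Z)\|_2,\qquad z=Z|_I,\qquad h=Z-\hat Z(z).$$
For $\delta$ small, Lemma 4 applies along the segment from $\hat Z(z)$ to $Z$. Since $h$ is supported on $B$, we have $\langle\nabla\mathcal E(\hat Z(z)),h\rangle=0$, and the lemma gives $\|h\|_2\le2d\gamma$.

The lemma also shows that $t\mapsto\mathcal E(\hat Z(z)+th)$ is convex on $[0,1]$, with zero derivative at $0$. Thus
$$0\le\mathcal E(Z)-f(z)\le\langle\nabla\mathcal E(Z),h\rangle\le2d\gamma^2.$$
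Moreover, $\nabla f(z)=(\nabla\mathcal E(Z)-Kh)|_I$ has norm at most $(1+2d)\gamma$. By Łojasiewicz's theorem,
$$|\mathcal E(Z)-\mathcal E(\bar Z)|\le2d\gamma^2+C'\gamma^{1/(1-\theta)}\le(2d+C')\,\gamma^{1/(1-\theta)},$$
where we used $\gamma\le1$ and $\theta\le\frac12$. This proves Proposition 1, and with it Theorem 1. ∎

## 5. Almost sure convergence

In this section $\bar Z=(\bar F,\bar G)$ and $\theta$ are those of Theorem 1.

**Comparing two boundary conditions –** Take a pair $(X^0,\tilde X^0)$ of integer random variables with any joint law. Place independent copies of it at depth $n$, independently of $(\xi_v)_{|v|\le n}$, and run (1) on both coordinates with the same rewards. Call the resulting root values $X^n,\tilde X^n$ and their distribution functions $F_n,\tilde F_n$. Define
$$e_n^+(x)=\mathbf P(\tilde X^n\le x<X^n),\qquad e_n^-(x)=\mathbf P(X^n\le x<\tilde X^n),\qquad e_n=e_n^++e_n^-.$$
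Note that $e_n^--e_n^+=F_n-\tilde F_n$.

For a single child, $\mathbf P(\xi-\tilde X^n\le x<\xi-X^n)=He_n^-(x)$. Set $\varphi_a(t)=a^d-(a-t)^d$ for $0\le t\le a\le1$. Independence of the children gives
$$e_{n+1}^+=\varphi_{\tilde A}(He_n^-),\qquad e_{n+1}^-=\varphi_A(He_n^+),\qquad\text{where }A=F_{n+1}^{1/d},\ \tilde A=\tilde F_{n+1}^{1/d}.\tag7$$
From $\varphi_a(t)=t\sum_{i=0}^{d-1}a^i(a-t)^{d-1-i}$ we get
$$d(a-t)^{d-1}t\le\varphi_a(t)\le da^{d-1}t\,(1-t/d).\tag8$$

The errors $e_n$ behave differently on the two sides of $\rho=1$.

**Proposition 2.** *Let $\rho\le1$. If $X^0$ has the law of the leaf values and $\tilde X^0\sim\bar F$, then $\|e_n\|_\infty=O(n^{-\theta/3})$.*

**Proposition 3.** *Let $\rho>1$. There are $\delta,c>0$ and integers $x_0,x_1$ with the following property. Suppose that $e_0>0$ on $\sigma$ consecutive integers, and that $F_n$ and $\tilde F_n$ are uniformly $\delta$-close to $\bar F_n$ for all large $n$. Then $e_n(x_{n\bmod2})\ge c$ for all large $n$.*

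The bound in Proposition 2 is not summable. To obtain almost sure convergence, we show in addition that a bounded number of deep errors cannot reach the root.

Fix $x\in\mathbb Z$. Define *thresholds* by $x_o=x$ and $x_u=\xi_u-x_v-1$ for $u$ a child of $v$, and define *bits* $b_v=\mathbf 1\{Y_v\le x_v\}$. The recursion for $Y$ becomes
$$b_v=1\iff b_u=0\text{ for every child }u\text{ of }v.\tag9$$
For $|v|\le j$, let $\kappa_j(v)$ be the least number of bits at depth $j$ that must be flipped in order to flip $b_v$, when the bits above them are recomputed by (9).

**Proposition 4.** *If $\rho\le1$, then almost surely $\kappa_j(v)\to\infty$ as $j\to\infty$, for every $v$.*

**The propositions imply Theorem 2 –** Suppose that $\rho\le1$, and fix $x$ and $j$. Call a vertex $v$ of depth $j$ *wrong at time $n$* if
$$\mathbf 1\{X_v^{2n-j}\le x_v\}\ne b_v.$$
Given the rewards down to depth $j$, these events are independent. By Proposition 2, each has probability $O(n^{-\theta/3})$. Fix an integer $k>3/\theta$. The probability that at least $k$ vertices of depth $j$ are wrong is then summable in $n$. So almost surely, for every $j$, fewer than $k$ of them are wrong once $n$ is large.

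By Proposition 4 we can choose $j$ with $\kappa_j(o)\ge k$. The indicators $\mathbf 1\{X_v^{2n-|v|}\le x_v\}$ also obey (9). Hence $\mathbf 1\{X^{2n}\le x\}=\mathbf 1\{Y_o\le x\}$ for all large $n$. This holds for every $x$, so eventually $X^{2n}=Y_o$. The same argument gives $X_u^{2n-1}=Y_u$ eventually for the children $u$ of the root, so the optimal first moves stabilize.

To see endogeny, take a second, independent family of leaf values. It gives the same limit $Y_o$. Given the rewards, the two limits are independent, so $Y_o$ is a function of the rewards.

Suppose now that $\rho>1$. Apply Proposition 3 to the boundary pair $(X_o^0,X_o^2)$, for which the root values have the law of $(X^n,X^{n+2})$. If $a$ is a possible leaf value, the event $\{X_o^0=a,\ X_o^2=a+\sigma\}$ has positive probability, so the hypothesis on $e_0$ holds. Since $F_n-F_{n+2}\to0$, we obtain
$$e_n^\pm(x_{n\bmod2})\ge c/3\qquad\text{for all large }n.$$
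For even $n$ this gives the first assertion.

For odd $n$, consider the event that all children of the root carry the same reward, that $X_u^n\le x_1<X_u^{n+2}$ for the first child, and that $X_u^{n+2}\le x_1<X_u^n$ for the others. Its probability is at least $(c/3)^d\sum_km(k)^d$. On this event the first child is the only best move at horizon $n+1$ and the only worst move at horizon $n+3$.

Finally, apply Proposition 3 to two independent variables with distribution function $\bar F$. Here $e_0=2\bar F(1-\bar F)>0$, and
$$e_{2n}(x)=2\,\mathbf E\operatorname{Var}\big(\mathbf 1\{Y_o\le x\}\mid\xi_v,\ |v|\le2n\big).$$
Under endogeny this would tend to zero, by martingale convergence. So the process is not endogenous. ∎

**Proof of Theorem 4 –** The value $X^n$ is non-decreasing in the leaf values for even $n$, and non-increasing for odd $n$. So every coordinate of the limit $\bar Z_p$ is monotone in $p$. Outside a countable set of $p$, all coordinates are continuous at $p$. As we are dealing with distribution functions, continuity then holds in the uniform norm.

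Suppose that $\rho>1$ at such a $p$. Take $p'\ne p$ close to $p$ and couple the two leaf values monotonically. Then $e_n=|F_n-\tilde F_n|$, and $e_0=|p-p'|$ on $\{0,\dots,\sigma-1\}$. Proposition 3 gives $\|\bar Z_p-\bar Z_{p'}\|_\infty\ge c$, with $c$ independent of $p'$. This contradicts continuity. So $\rho\le1$, and Theorem 2 applies. ∎

It remains to prove the three propositions.

**Proposition 2: decay of errors –** Here $\tilde F_n=\bar F_n$. Let
$$t_n=He_n^-,\qquad s_n=\|\sqrt{D_{n+1}}\,t_n\|_2.$$
By Theorem 1 and Lemma 1, there is a constant $M$ with
$$\sum D_{n+1}t_n\le d\,\|e_n^-\|_1=d\,\mathbf E(\tilde X^n-X^n)^+\le M.$$
Hence $s_n^2\le M$ and, by Cauchy–Schwarz, $s_n^4\le M\sum D_{n+1}t_n^3$. Put $c=1/(2dM)$. Then (7) and (8) give
$$\big\|e_{n+1}^+/\sqrt{D_{n+1}}\big\|_2^2\le\sum D_{n+1}t_n^2(1-t_n/d)\le s_n^2-2cs_n^4\le(s_n-cs_n^3)^2.\tag{10}$$
Now write $e_{n+1}^-=e_{n+1}^++F_{n+1}-\bar F_{n+1}$. Using $\rho\le1$, (10) and Theorem 1, we obtain
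$$s_{n+1}\le s_n-cs_n^3+Cn^{-\theta}.$$

Fix $N$, and define $b$ by $cb^3=2CN^{-\theta}$. If $n\ge N$ and $s_n\ge b$, then $s_{n+1}\le s_n-\frac c2s_n^3$, and so $s_{n+1}^{-2}\ge s_n^{-2}+c$. Once the sequence falls below $b$ after time $N$, it stays below $b+CN^{-\theta}$. Therefore
$$s_n\le\max\big(b+CN^{-\theta},\,(cN)^{-1/2}\big)\qquad(n\ge2N),$$
which shows that $s_n=O(n^{-\theta/3})$. By (10), $e_{n+1}^+\le\sqrt d\,s_n$. The function $e_{n+1}^-$ differs from $e_{n+1}^+$ by $O(n^{-\theta})$, uniformly. ∎

**Proposition 3: growth of errors –** Since $\rho>1$, the restriction of $\sqrt DK\sqrt D$ to some finite set $\Lambda\subset\Omega$ has norm $\lambda>1$. By the Perron–Frobenius theorem there is $\psi\ge0$, supported on $\Lambda$, with
$$\max\psi=1,\qquad DK\psi=\lambda\psi\ \text{ on }\Lambda.$$
As $K$ exchanges the two copies of $\mathbb Z$, the function $\psi$ is non-zero on each of them. Write $\psi_n$ for its restriction to the copy $n\bmod2$.

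Fix $\lambda'\in(1,\lambda)$. Choose a function $a<\bar Z^{1/d}$ on $\Lambda$ and a constant $0<\beta<\min a$ such that
$$d(a-\beta)^{d-1}\ge(\lambda'/\lambda)D\quad\text{on }\Lambda.$$
Then choose $\delta>0$ with $\bar Z-\delta\ge a^d$ on $\Lambda$.

For $A\ge a$, the monotonicity of $\varphi_A$ and (8) give $\varphi_A(t)\ge d(a-\beta)^{d-1}\min(t,\beta)$. Adding the two equations in (7), we get for all large $n$
$$e_{n+1}\ge(\lambda'/\lambda)\,D_{n+1}\min(He_n,\beta)\quad\text{on the support of }\psi_{n+1}.$$
Consequently, for such $n$ and $0<\gamma\le\beta$,
$$e_n\ge\gamma\psi_n\quad\Longrightarrow\quad e_{n+1}\ge\lambda'\gamma\,\psi_{n+1}.\tag{11}$$

By (7), $e_{n+1}(x)>0$ whenever $He_n(x)>0$. So $e_n(y)>0$ implies that $e_{n+2}$ is positive at $y$ and at $y\pm\sigma$. It follows that $e_{2n}$ is positive on intervals that exhaust $\mathbb Z$. Hence $e_n\ge\gamma\psi_n$ for some large $n$ and some $\gamma>0$. Iterating (11), we eventually have $e_n\ge\beta\psi_n$. It suffices to choose $x_0,x_1$ with $\psi_0(x_0)>0$ and $\psi_1(x_1)>0$. ∎

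**Proposition 4: pivotal paths –** Call the edge from $v$ to a child $u$ *pivotal* if all the other children of $v$ have bit $0$. We first show that almost surely there is no infinite downward path of pivotal edges.

For $(y,i)\in\Omega$, take a vertex whose depth has parity $i$ and give it the threshold $y$. For $b\in\{0,1\}$, let $\pi_b(y,i)$ be the probability that its bit is $b$ and that an infinite pivotal path starts from it.

Each child has bit $0$ with probability $A=\bar Z^{1/d}$. Below a bit $1$, all children have bit $0$ and all edges are pivotal. Below a bit $0$, an edge is pivotal exactly when it leads to the only child with bit $1$. Therefore
$$\pi_1=\varphi_A(K\pi_0),\qquad\pi_0=DK\pi_1.$$
We have $\pi_0\le\min(dA,1-\bar Z)$. On each copy of $\mathbb Z$, both $A$ and $\bar Z$ are distribution functions with finite mean. So $\pi_0\in\ell^1$, and $s=\|\sqrt DK\pi_0\|_2$ is finite.

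If $s>0$, then (8) gives $\|\pi_1/\sqrt D\|_2<s$. Using $\rho\le1$ twice,
$$s\le\|\pi_0/\sqrt D\|_2=\|\sqrt DK\pi_1\|_2\le\|\pi_1/\sqrt D\|_2<s,$$
which is absurd. So $K\pi_0=0$, and hence $\pi_1=\pi_0=0$.

Flipping $k$ bits at depth $j+1$ changes at most $k$ bits at depth $j$. Hence $\kappa_j(v)$ increases to a limit $\kappa(v)\in\{1,2,\dots,\infty\}$. By (9),
$$\kappa(v)=\min_u\kappa(u)\ \text{ if }b_v=1,\qquad\kappa(v)=\sum_{u:\,b_u=1}\kappa(u)\ \text{ if }b_v=0,$$
where $u$ ranges over the children of $v$.

Suppose that $\kappa(v)<\infty$. Descend from $v$, moving to a minimizing child in the first case and to a child with bit $1$ in the second. Along this path $\kappa$ never increases, and it strictly decreases across every non-pivotal edge. So all but finitely many edges of the path are pivotal, which has probability zero. ∎

## 6. Two-sided geometric rewards

**Outline –** For large $d$, only the upper tail of the rewards matters. If that tail is geometric, the matrix $m(x+y+1)$ has rank one there, and the recursion nearly reduces to a map of one variable. Gamarnik, Nowicki and Swirszcz [8] exploit memoryless weights in a similar way. We shall tune $q$ so that the zero boundary condition falls on a repelling fixed point of this map.

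**The limit map –** For $t>0$, let
$$M_q(t)=(1-q)\sum_{x\in\mathbb Z}q^xe^{-tq^x}.$$
This function decreases from $\infty$ to $0$. So $M_q(t)=1$ has a unique solution $t(q)$, which is continuous in $q$.

**Lemma 5.** *There is $q_*\in(0,1)$ such that $t_*=t(q_*)$ satisfies $t_*|M_{q_*}'(t_*)|>1$.*

*Proof.* Write $q=e^{-\kappa}$, $\omega=2\pi/\kappa$ and $s_\kappa=\log t(q)$. Set
$$P(s)=\frac{e^sM_q(e^s)}{1-q}=\sum_x\exp\big(s-\kappa x-e^{s-\kappa x}\big).$$
Then $t(q)|M_q'(t(q))|=1-P'(s_\kappa)/P(s_\kappa)$, so we need $P'(s_\kappa)<0$. The function $P$ is $\kappa$-periodic, and its Fourier series is
$$\kappa P(s)=\sum_{k\in\mathbb Z}\Gamma(1-ik\omega)\,e^{ik\omega s}.$$

Let $\vartheta(\omega)$ be a continuous argument of $\Gamma(1+i\omega)$. Since $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$, we have as $\kappa\to0$, uniformly in $s$,
$$\kappa P(s)=1+O(e^{-\omega}),\qquad\kappa P'(s)=-2\omega|\Gamma(1+i\omega)|\,\big(\sin(\omega s-\vartheta(\omega))+o(1)\big).$$
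From $e^{s_\kappa}=(1-q)P(s_\kappa)$ we get $s_\kappa=O(\kappa)$, so $\omega s_\kappa$ stays bounded. By Stirling's formula, $\vartheta(\omega)\to\infty$. By continuity, $\sin(\omega s_\kappa-\vartheta(\omega))=1$ for arbitrarily small $\kappa$. Any small enough such $\kappa$ will do. ∎

Write $M=M_{q_*}$ and $g(y)=-\log M(t_*e^y)$, so that $g(0)=0$ and $g'(0)>1$. Fix $\lambda>1$ and $\nu>0$ such that, with $J=[t_*e^{-\nu},t_*e^\nu]$,
$$g'\ge\lambda\ \text{ on }[-\nu,\nu],\qquad c\,|M'(t)|\ge\lambda\ \text{ for }c,t\in J.\tag{12}$$

**Returning to finite degree –** Let $j=\lfloor\log d/\log(1/q_*)\rfloor$. For $c\in J$ and $d$ large, define $q=q(d,c)\in(0,1)$ by
$$\frac{d\,q^{j+1}}{1+q}=c.$$
This $q$ is continuous in $c$. The ratio $(q/q_*)^{j+1}$ stays between two positive constants, so $q\to q_*$ as $d\to\infty$, uniformly in $c$.

Take the rewards of Theorem 3 with this $q$, and subtract $j$ from all of them. This lowers the values at odd horizons by $j$, and changes neither the values at even horizons nor $\rho$. From now on $\xi$, $m$ and $X^n$ refer to the shifted game. For integers $k$,
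$$d\,\mathbf P(\xi>k)\le cq^k,\quad\text{with equality if }k\ge-j-1.\tag{13}$$
Define
$$t_n=c\,\mathbf Eq^{X^n}=c(1-q)\sum_xq^xF_n(x),\qquad\text{so that }t_0=c.$$

**Lemma 6.** *For each large $d$, every $t_n$ is a continuous function of $c\in J$. As $d\to\infty$, for each fixed $x$,*
$$F_{n+1}(x)=e^{-t_nq_*^x}+o(1),\qquad t_{n+1}=cM(t_n)+o(1),$$
*uniformly over all $c$ and $n$ such that $t_0,\dots,t_n\in J$.*

*Proof.* Suppose that $t_0,\dots,t_n\le T$, where $T\ge1$. We claim that
$$\sum_xq^{2x}F_k(x)\le C\qquad(k\le n+1),\tag{14}$$
where here and below $C$ depends only on $T$, $J$ and $q_*$. The case $k=0$ is clear. Let $k\le n$; we prove (14) for $F_{k+1}$.

By (13) and a union bound, $\mathbf P(X^k>x)\le Tq^x$. (For $k=0$ this is immediate.) Fix an integer $a\ge0$, independent of $d$, with $Tq^a\le\frac12$. Then $HF_k(x)\ge\frac12\mathbf P(\xi>x+a)$, so
$$F_{k+1}(x)\le\exp\big(-\tfrac c2q^{x+a}\big)\qquad\text{for }x\ge x_*:=-j-a-1.$$
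This bounds the part $x\ge x_*$ of the sum. It also gives $F_{k+1}(x_*)\le e^{-d/4}$.

For $x=-j-y<x_*$, we have
$$F_{k+1}(x)^{1/d}\le\mathbf P(\xi+j\le-y/2)+\mathbf P(X^k\ge y/2)\le Cq^{y/2}.$$
For $d\ge12$ it follows that
$$F_{k+1}(x)\le F_{k+1}(x_*)^{1/2}F_{k+1}(x)^{6/d}\le Ce^{-d/8}q^{3y}.$$
The rest of the sum is thus at most $Cq^{-2j}e^{-d/8}=O(d^2e^{-d/8})$. This proves (14).

By (14), the series $\sum_xq^xF_{n+1}(x)$ has uniformly small tails. Each $F_n(x)$ is continuous in $c$. By induction on $n$, each $t_n$ is therefore bounded and continuous on $J$.

Now let $t_0,\dots,t_n\in J$ and fix $x$. By (13) and (14),
$$0\le t_nq^x-d\,HF_n(x)\le cq^x\,\mathbf E\big[q^{X^n};\,X^n<-j-x-1\big]\le cq^{2x+j+1}\,\mathbf Eq^{2X^n}=o(1).$$
This gives the first estimate of the lemma. The second follows by summing over $x$, as the tails are uniformly small. ∎

**Tuning the parameter –** Fix $b_0>0$ with $b_0+\max|g(\pm b_0)|\le\nu$, and let $\beta=\min|g(\pm b_0)|$. For $b\in[-b_0,b_0]$, take $c=t_*e^{b+g(b)}\in J$ and set
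$$z_n(b)=(-1)^n\big(\log(t_n/t_*)-b\big),\qquad\text{so that }z_0(b)=g(b).$$
If $|z_0|,\dots,|z_n|\le\beta$, then $t_0,\dots,t_n\in J$, and Lemma 6 gives
$$\log(t_{n+1}/t_*)-b=g(b)-g\big(\log(t_n/t_*)\big)+o(1).$$
By (12), for $d$ large we then have
$$z_{n+1}=\lambda_nz_n+r_n,\qquad\lambda_n\ge\lambda,\qquad|r_n|\le\tfrac12(\lambda-1)\beta.\tag{15}$$

Suppose that for every $b$ there is a first time $N(b)$ at which $|z_n(b)|\ge\beta$. Call the sign of $z_n(b)$ at that time the *exit sign*. It is positive at $b_0$ and negative at $-b_0$.

The exit sign is also locally constant. Indeed, let $b'$ be close to $b$ and put $N=N(b)$. By continuity, the orbit of $b'$ does not exit before time $N$. At time $N$, either it exits with the same sign, or $z_N(b')$ has that sign and modulus just below $\beta$. In the latter case, (15) forces an exit with the same sign at time $N+1$.

This contradicts the connectedness of $[-b_0,b_0]$. So, for every large $d$, there is $c\in J$ such that $t_n\in J$ for all $n$.

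**Estimating the index –** Fix this $c$, and let $(\bar F,\bar G)$ be the limit given by Theorem 1. Let $t,t'\in J$ be limit points of $(t_{2n+1})$ and $(t_{2n})$ respectively. By Lemma 6, for fixed $x$ and $y$,
$$\bar F(x)=e^{-tq_*^x}+o(1),\qquad\bar G(y)=e^{-t'q_*^y}+o(1).$$
Fix $R$. For $|x|,|y|\le R$ and $d$ large, (13) gives $d\,m(x+y+1)=c(1-q)q^{x+y}$. The corresponding block of the matrix (2) has rank one, so
$$\rho^2\ge\Big(c(1-q)\sum_{|x|\le R}q^{2x}\bar F(x)^{\frac{d-1}d}\Big)\Big(c(1-q)\sum_{|y|\le R}q^{2y}\bar G(y)^{\frac{d-1}d}\Big).$$
If we take first $R$ and then $d$ large, the two factors become arbitrarily close to $c|M'(t)|$ and $c|M'(t')|$, uniformly in $c,t,t'\in J$. By (12), both of these are at least $\lambda>1$. Hence $\rho>1$ for all large $d$, and Theorem 3 is proved. ∎

## Concluding remarks

*Remark 2.* The energy exists because both players draw their rewards from the same law. In the game with a common sum of i.i.d. edge weights, this corresponds to symmetric weights. For non-symmetric weights the value can grow linearly [7], and our argument does not apply.

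*Remark 3.* The construction in Section 6 needs large $d$ and a tuned parameter. For zero leaf values, we do not know whether $\rho>1$ can occur on the binary tree, or whether it can hold on an open set of reward laws.

## References

1. P.-A. Absil, R. Mahony and B. Andrews, Convergence of the iterates of descent methods for analytic cost functions, *SIAM J. Optim.* 16 (2005).
2. D. Aldous and A. Bandyopadhyay, A survey of max-type recursive distributional equations, *Ann. Appl. Probab.* 15 (2005).
3. O. Angel, G. Ray and Y. Spinka, A noisy min-max game on trees, arXiv:2605.11539 (2026).
4. T. Ali Khan, L. Devroye and R. Neininger, A limit law for the root value of minimax trees, *Electron. Commun. Probab.* 10 (2005).
5. H. Attouch and J. Bolte, On the convergence of the proximal algorithm for nonsmooth functions involving analytic features, *Math. Program.* 116 (2009).
6. E. Bierstone and P. Milman, Semianalytic and subanalytic sets, *Publ. Math. IHÉS* 67 (1988).
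7. L. Devroye and O. Kamoun, Random minimax game trees, in *Random Discrete Structures*, IMA Vol. Math. Appl. 76, Springer (1996).
8. D. Gamarnik, T. Nowicki and G. Swirszcz, Maximum weight independent sets and matchings in sparse random graphs, *Random Structures Algorithms* 28 (2006).
9. E. Goles and J. Olivos, Periodic behaviour of generalized threshold functions, *Discrete Math.* 30 (1980).
10. T. Johnson, M. Podder and F. Skerman, Random tree recursions: which fixed points correspond to tangible sets of trees?, arXiv:1808.03019.
11. C. M. Marcus and R. M. Westervelt, Dynamics of iterated-map neural networks, *Phys. Rev. A* 40 (1989).
12. J. B. Martin and R. Stasiński, Minimax functions on Galton–Watson trees, arXiv:1806.07838.
13. D. S. Nau, An investigation of the causes of pathology in games, *Artificial Intelligence* 19 (1982).
14. J. Pearl, Asymptotic properties of minimax trees and game-searching procedures, *Artificial Intelligence* 14 (1980).
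15. L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, *Ann. of Math.* 118 (1983).
16. J. Warren, Dynamics and endogeny for recursive processes on trees, arXiv:math/0506038.
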